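\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\pp}{\mathsf p}
\newcommand{\br}{\mathbf r}

\begin{document}
\title[An optimal Gauss-Bonnet-Chern formula]{Gelfand-Fuks Cohomology and an Optimal Gauss-Bonnet-Chern Formula for Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a tensorial Gauss-Bonnet-Chern formula for all compact Finsler manifolds of even dimension, with or without boundary. It uses no vector field and no volume normalization, and its integrand involves the curvature at three directions in each tangent space. We then show that three is optimal. Among topological invariants, local integrands in one direction compute only zero, and those in two directions compute exactly the Pontryagin numbers.
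\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout the paper $m=2n\geq2$. For a compact oriented Riemannian manifold $M$ of dimension $m$, Chern \cite{Chern1,Chern2} transgressed the Euler form $e$ on the sphere bundle $\pi:SM\to M$ and obtained
\begin{equation}\label{chern}
d\Pi=-\pi^*e,\qquad \chi(M)=\int_Me+\int_{\partial M}\nu^*\Pi ,
\end{equation}
where $\nu$ is the outward normal. Both $e$ and $\Pi$ are tensorial expressions in the curvature.

The curvature of a Finsler metric $F$ depends on a direction as well as on a point. The formulas of Lichnerowicz \cite{Lich}, Bao and Chern \cite{BC}, Z. Shen \cite{Shen}, Lackey \cite{La} and Zhao \cite{Zhao} supply this direction by an auxiliary vector field, as does the formula for surfaces with boundary in \cite{ISS}. They also either restrict the volume $V(x)$ of the indicatrix $S_xM$ or divide by it. Y. Shen asked for a formula without a vector field (see \cite{FL}). Feng and Li \cite{FL} found one for closed oriented manifolds. It has the form
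\begin{equation}\label{FL}
\chi(M)=\int_{SM}\lambda_{\rm FL}+\frac{1}{(2\pi)^{m}m!}\int_M\int_{SM/M}\delta^{i_1\ldots i_m}_{j_1\ldots j_m}P_{i_1}^{j_1}\cdots P_{i_{m-1}}^{j_{m-1}}\varpi_{i_m}^{j_m}.
\end{equation}
Here $\lambda_{\rm FL}$ is tensorial, $P$ is the (h-v)-curvature of the Chern connection, and $\varpi$ is its connection matrix in a chart. The last integrand is not a differential form on $SM$; only its fibre integral is independent of the chart.

One would like to have $\chi(M)=\int_{SM}\lambda$ with a tensorial $\lambda$. We show that this is impossible, and we determine how many directions a tensorial formula needs. Let $SM$ be the bundle of tangent rays and let $S^kM$ be its $k$-fold fibre product over $M$.

\begin{defn}
A \emph{$k$-point invariant} assigns to each oriented Finsler $m$-manifold a top-degree form $\lambda(F)$ on $S^kM$ with the following property. In every oriented chart, the coefficient of $\lambda(F)$ at $(x,y_1,\ldots,y_k)$ is one and the same smooth function of the $y_a$ and of the jets of $F$, of some finite order, at the points $(x,y_1),\ldots,(x,y_k)$. This function is defined on all $k$-tuples of jets of Finsler metrics.
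\end{defn}

Every smooth scalar built from the Cartan tensor, the curvatures and their covariant derivatives gives a one-point invariant after multiplication by the volume form of $SM$.

Our first result is the formula. On $Z_3=S^3M\times\Delta^2$, where $\Delta^2$ is the standard triangle, take the convex combinations of the fundamental tensors and of the Chern connections at the three directions. They determine an Euler form $e$, a Chern transgression form $\Pi(s)$ and a Chern-Simons form $T_Q$, where $Q=\det(\cdot/2\pi)^2$; see Sections 1.1 and 2.1.

\begin{theo}\label{T1}
Let $(M,F)$ be a compact Finsler manifold of dimension $m=2n$, possibly with boundary. The form
\begin{equation}\label{E}
\cE=\int_{Z_3/M}\big(e\wedge\Pi(s)+T_Q\big)
\end{equation}
is the fibre integral of a three-point invariant. With the tensorial $(m-1)$-form $\Psi$ on $SM$ given by \eqref{Psi}, and the outward Finsler normal $\nu$, one has
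\begin{equation}\label{GBC}
d\Psi=-\pi^*\cE,\qquad \chi(M)=\int_M\cE+\int_{\partial M}\nu^*\Psi .
\end{equation}
If $F$ is Riemannian, then $\cE$ and $\Psi$ are Chern's forms in \eqref{chern}. If $M$ is not orientable, \eqref{GBC} holds with both forms twisted by the orientation bundle.
\end{theo}

Our second result shows that three directions are needed, and it finds all topological invariants computed by any given number of directions. By a \emph{Pontryagin polynomial} we mean an $O(m)$-invariant homogeneous polynomial $\pp$ of degree $n$ on $\mathfrak{so}(m)$. We write $\pp[M]$ for its characteristic number.

\begin{theo}\label{T2}
Let $\lambda$ be a $k$-point invariant in dimension $m=2n$. Suppose that on one closed oriented manifold $M$ the integral $\int_{S^kM}\lambda(F)$ has the same value for all reversible Finsler metrics $F$. Then there are $\kappa\in\R$ and a Pontryagin polynomial $\pp$ such that
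\begin{equation}\label{class}
\int_{S^kM'}\lambda(g)=\kappa\,\chi(M')+\pp[M']
\end{equation}
for every closed oriented Riemannian $m$-manifold $(M',g)$. Moreover:
\begin{enumerate}
\item[(i)] if $k=1$, then $\kappa=0$ and $\pp=0$;
\item[(ii)] if $k=2$, then $\kappa=0$.
\end{enumerate}
Conversely, for each $k\geq1$ and each pair $(\kappa,\pp)$ not excluded by {\rm(i)} or {\rm(ii)}, there is a $k$-point invariant that satisfies \eqref{class} for all Finsler metrics on all closed oriented $M'$.
\end{theo}

Thus no one-point or two-point invariant computes the Euler characteristic, even for reversible metrics on the single manifold $S^{2n}$. In particular the last term of \eqref{FL} cannot be replaced by the integral of a one-point or two-point invariant.

If division by $V(x)$ is allowed, then \eqref{FL} yields a tensorial formula in two directions (Remark \ref{remV}). This count is also optimal.

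\begin{theo}\label{T3}
Let $\lambda(F,V)$ be a one-point invariant that may also depend smoothly on a finite jet at $x$ of a positive function $V$ on $M$, and take $V(x)={\rm Vol}(S_xM)$. If $\int_{SM}\lambda(F,V)$ has the same value for all reversible Finsler metrics on a closed oriented manifold $M$ of dimension $2n$, then this value is zero.
\end{theo}

The number three comes from the Gelfand-Fuks cohomology of formal vector fields relative to $SO(m)$. There the Euler class satisfies $e^4=0$ and $e^3\neq0$. The first relation gives Theorem \ref{T1}, while a two-point formula would force $e^3=0$.

Theorem \ref{T2} is a Finsler counterpart of Gilkey's characterization of the Riemannian Gauss-Bonnet-Chern integrand \cite{G1,G2}; see also \cite{An1,NN}. The use of a transgression together with the horizontality of the Chern connection goes back to \cite{FL}. The interpolation of connections over a simplex and the vanishing argument in Lemma \ref{bott} are Bott's \cite{Bott}. The variational bicomplex and its link with Gelfand-Fuks cohomology are taken from Anderson and Pohjanpelto \cite{An2,AP}; for Riemannian metrics see also \cite{FP}.

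The paper is arranged as follows. Section 1 collects the characteristic forms and the cohomology that we need. Section 2 proves Theorem \ref{T1} and the converse part of Theorem \ref{T2}. Section 3 studies the variations of a local invariant at a Riemannian metric. Section 4 uses them to finish the proof of Theorem \ref{T2} and to prove Theorem \ref{T3}.

\section{Characteristic forms and Gelfand-Fuks cohomology}

We orient a fibre bundle by the base followed by the fibre. For a form $\omega$ of degree $r$ and a compact fibre $Z$ of dimension $f$, Stokes' formula then reads
\begin{equation}\label{stokes}
\int_Zd\omega=d\int_Z\omega+(-1)^{r-f+1}\int_{\partial Z}\omega .
\end{equation}

\subsection{Transgression forms}
Let $E$ be an oriented vector bundle of even rank, with a metric $g$ and an arbitrary connection $\nabla$ of curvature $R$. Put $\Theta=g^{-1}\nabla g$. Since $d^\nabla\Theta=-\Theta\wedge\Theta-R-R^*$, the connection $\nabla+\frac\tau2\Theta$ has curvature
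\begin{equation}\label{Rtau}
R^\tau=R-\frac\tau2(R+R^*)+\Big(\frac{\tau^2}4-\frac\tau2\Big)\Theta\wedge\Theta .
\end{equation}
The connection $\widehat\nabla=\nabla+\frac12\Theta$ preserves $g$, and we write $\widehat R=R^1$. For a $GL$-invariant polynomial $Q$ of degree $l$, identified with its polarization, set
\begin{equation}\label{T}
T_Q=\frac l2\int_0^1Q(\Theta,R^\tau,\ldots,R^\tau)\,d\tau,\qquad\text{so that}\qquad dT_Q=Q(\widehat R)-Q(R).
\end{equation}

Let $e$ be the Euler form of $\widehat\nabla$. Then $e^2=\det(\widehat R/2\pi)$, and the Euler form of $E^{\oplus k}$ is $e^k$. For a nowhere vanishing section $s$ of $E$, let $\Pi(s)$ be Chern's transgression form \cite{Chern1,Chern2}. It is a universal polynomial in $s/|s|$, $\widehat\nabla(s/|s|)$ and $\widehat R$, and
\[
d\Pi(s)=-e,\qquad \Pi(-s)=\Pi(s).
\]
For the tautological section over the sphere bundle of $E$, its fibre integral is $1$.

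A Pontryagin polynomial is a polynomial in traces of powers. We use this to extend it to a $GL(m)$-invariant polynomial on $\mathfrak{gl}(m)$.

\subsection{Natural forms on the jets of Riemannian metrics}
We call an object \emph{natural} if it is defined on all oriented $m$-manifolds and is invariant under orientation-preserving local diffeomorphisms. Let $\cR\to M$ be the bundle of infinite jets of Riemannian metrics. Let $(\cB,D)$ be the de Rham complex of natural forms of finite order on $\cR$.

As usual \cite{An2}, $\cB$ is a bicomplex. A form of type $(j,q)$ is an alternating $q$-linear differential operator from symmetric tensors $h_1,\ldots,h_q$ to $j$-forms on $M$, whose coefficients are smooth in a finite jet of $g$. We have $D=d+\delta$, where $d$ acts on $M$ and $\delta$ is the exterior derivative in $g$.

Over $\cR$, the pull-back of $TM$ carries a tautological metric and the connection with Levi-Civita matrix $\Gamma^i_{jk}dx^k$. Section 1.1 gives closed forms $e,\pp\in\cB^m$. Their components with $q=0$ are the ordinary Euler and Pontryagin forms of $g$.

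\begin{lem}\label{GF}
Every class in $H^m(\cB)$ has the form $\Omega=\kappa e+\pp$. If $e^2\Omega=0$ in $H^*(\cB)$, then $\kappa=0$. If $e\,\Omega=0$, then $\kappa=0$ and $\pp=0$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the bundle of infinite jets of oriented parametrizations $(\R^m,0)\to M$. The natural forms on $\mathcal F/SO(m)$ make up the continuous cochain complex of the Lie algebra $\mathfrak a_m$ of formal vector fields, relative to $SO(m)$. Pushing forward the Euclidean metric gives a natural map $\iota:\mathcal F/SO(m)\to\cR$. Normal coordinates give a natural map $\mathsf n$ in the other direction. We have $\mathsf n\iota={\rm id}$, and $\iota\mathsf n$ is naturally homotopic to the identity by linear interpolation of metrics. Hence $\iota^*$ is a ring isomorphism $H^*(\cB)\cong H^*(\mathfrak a_m,SO(m))$, and it respects the Chern-Weil classes.

For even $m$, the theorem of Gelfand and Fuks \cite{GF}, in the relative form given in \cite{BH,Hae}, states that
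\[
H^*(\mathfrak a_m,SO(m))\cong H^*(WO_m)[e]/(e^2-c_m),
\]
where
\[
WO_m=\Lambda(z_1,z_3,\ldots,z_{m-1})\otimes\R[c_1,\ldots,c_m]/(\deg>2m),\qquad \deg c_i=2i,\quad dz_i=c_i .
\]
Here $e$ is the Euler class and the $c_{2i}$ are the Pontryagin classes. The truncation begins in degree $2m+2$. So in degrees at most $2m$ the ring $H^*(WO_m)$ agrees with $\R[c_2,c_4,\ldots,c_m]$. This gives the first assertion and shows that $c_m\neq0$. The other two follow from
\[
e^2\Omega=c_m\pp+(\kappa c_m)e,\qquad e\,\Omega=\kappa c_m+\pp\,e,
\]
because $1,e$ is a basis of the cohomology over $H^*(WO_m)$.
\end{proof}

\section{A tensorial Gauss-Bonnet-Chern formula}

\subsection{The Chern connection at several directions}
Let $(M,F)$ be an oriented Finsler manifold. The bundle $\pi^*TM$ over $SM$ carries the fundamental tensor $g_F$, the section $\ell=y/F$ and the Chern connection $\nabla^{\rm Ch}$; see \cite{BCS}. In a coordinate frame the connection matrix is
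\begin{equation}\label{hor}
\varpi^i_j=\Gamma^i_{jk}(x,y)\,dx^k ,
\end{equation}
where $\Gamma^i_{jk}$ depends on a finite jet of $F$ at $(x,y)$. For a Riemannian metric, $\nabla^{\rm Ch}$ is the pull-back of the Levi-Civita connection.

Let $Z_k=S^kM\times\Delta^{k-1}$, with barycentric coordinates $t_1,\ldots,t_k$ on the simplex. Let $E$ be the pull-back of $TM$ to $Z_k$. Denote by $g_a,\ell_a,\nabla_a,R_a$ the pull-backs of $g_F,\ell,\nabla^{\rm Ch}$ and the Chern curvature from the $a$-th factor. Define
\begin{equation}\label{data}
g=\sum_at_ag_a,\qquad\nabla=\sum_at_a\nabla_a,\qquad s=(t_1\ell_1,\ldots,t_k\ell_k)\in\Gamma(E^{\oplus k}).
\end{equation}
The section $s$ vanishes nowhere. Section 1.1 gives the forms $e$ and $T_Q$ of $(E,g,\nabla)$, and the form $\Pi(s)$ of $E^{\oplus k}$, with $d\Pi(s)=-e^k$.

The fibre of $Z_k\to M$ has dimension $km-1$. The ray of $s$ maps its interior diffeomorphically onto an open set of full measure in the sphere of $(T_xM)^{\oplus k}$. We orient the fibre by this map.

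The differences $B_{ab}=\nabla_a-\nabla_b$ are tensors, and
\begin{equation}\label{curv}
R=\sum_at_aR_a+\sum_adt_a\wedge B_{a1}-\sum_{a<b}t_at_b\,B_{ab}\wedge B_{ab}.
\end{equation}
Moreover $\nabla=\nabla_a+\sum_bt_bB_{ba}$, and $\nabla_ag_a$ is given by the Cartan tensor. By \eqref{Rtau} and \eqref{curv}, the forms $e$, $\Pi(s)$ and $T_Q$ are algebraic expressions in $t$, $dt$ and the following tensors: $\ell_a$, $\nabla_a\ell_a$, $g_a$, the Cartan tensors, $R_a$ and $B_{ab}$.

We also use families $F_\sigma$, $\sigma\in[0,1]$. In that case the base is $[0,1]\times M$ and the connection matrices are $\Gamma^i_{jk}(\sigma,x,y_a)dx^k$.

\begin{lem}\label{bott}
The following hold for a single metric and for a family.
\begin{enumerate}
\item[(a)] $Q(R)=0$ for every invariant polynomial $Q$ of degree greater than $m$.
\item[(b)] Forms built from \eqref{data} have zero fibre integral over each face $t_a=0$. Hence on such forms integration over the fibre of $Z_k$ commutes with $d$.
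\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hor}, the connection matrix of $\nabla$ lies in the ideal generated by $dx^1,\ldots,dx^m$. This ideal is closed under $d$, so it contains the entries of $R$. Its $(m+1)$-st power is zero, which proves (a).

On the face $t_a=0$, the data \eqref{data} are pulled back by the map that forgets $y_a$. This map lowers the fibre dimension by $m-1\geq1$, which proves (b).
\end{proof}

\subsection{The Euler characteristic}
Take $k=3$ and $Q=\det(\cdot/2\pi)^2$. By \eqref{T} and Lemma \ref{bott}(a), $dT_Q=e^4$. Therefore
\[
\beta=e\wedge\Pi(s)+T_Q
\]
is closed, also in families. This is the integrand of \eqref{E}.

To define $\Psi$, add a fourth direction $y_0$. Consider the bundle
\[
C=(SM\times_MS^3M)\times\Delta^3\longrightarrow SM,
\]
where the projection keeps $y_0$. Define $g$ and $\nabla$ on $C$ by \eqref{data}, now summing over $0\le a\le3$. The face $t_0=0$ is $SM\times_MZ_3$. We orient the fibre of $C$ so that this face has the boundary orientation. Put
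\begin{equation}\label{Psi}
\gamma=T_Q+\Pi(\ell_0)\wedge e^3,\qquad \Psi=\int_{Z_3}\Pi(\ell_0)\wedge\Pi(s)+\int_C\gamma ,
\end{equation}
where both integrals are fibre integrals onto $SM$.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume first that $M$ is oriented. By Section 2.1, integrating $\beta$ over $\Delta^2$ gives a three-point invariant, and its fibre integral is $\cE$.

The proof of Lemma \ref{bott} applies to $C$ and to its faces $t_a=0$ with $a\geq1$. Thus $d\gamma=e^4-e^4=0$. Formula \eqref{stokes}, with $r=4m-1$ and $f=3m$, gives
\[
d\int_C\gamma=-\int_{Z_3}\gamma .
\]
On the face $t_0=0$ we have
\[
d\big(\Pi(\ell_0)\wedge\Pi(s)\big)=-e\wedge\Pi(s)+\Pi(\ell_0)\wedge e^3=\gamma-\beta .
\]
Integrating this over the fibre of $Z_3$ and adding the previous identity yields $d\Psi=-\pi^*\cE$. The same computation holds in families, where also $d\cE=0$ by Lemma \ref{bott}(b).

Suppose that $F$ is Riemannian. Then $g$ and $\nabla$ are pulled back from $M$, so $\Theta=0$ and $T_Q=0$. The form $\gamma$ is pulled back from $SM$, so $\int_C\gamma=0$. Our choice of orientation gives $\int_{Z_3}\Pi(s)=1$. Hence $\cE=e$ and $\Psi=\Pi$, and \eqref{GBC} is Chern's formula.

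For general $F$, choose a Riemannian metric $F_0$ and put $F_\sigma^2=(1-\sigma)F_0^2+\sigma F^2$. Let $\nu_\sigma$ be the outward unit vector along $\partial M$ that is $g_{F_\sigma}(\nu_\sigma)$-orthogonal to $\partial M$. It depends smoothly on $\sigma$. Stokes' theorem on $[0,1]\times M$ and then on $[0,1]\times\partial M$ gives
\[
\Big[\int_M\cE\Big]_{\sigma=0}^{\sigma=1}=\int_{[0,1]\times\partial M}\cE=-\Big[\int_{\partial M}\nu_\sigma^*\Psi\Big]_{\sigma=0}^{\sigma=1}.
\]
This proves \eqref{GBC}.

Finally, reversing the orientation of $M$ changes the signs of $e$, $\Pi(s)$ and $\Pi(\ell_0)$, fixes $T_Q$, and reverses the fibre orientations. So $\cE$ and $\Psi$ change sign. The nonorientable case follows by passing to the orientation cover.
\end{proof}

\subsection{The Pontryagin numbers}
\begin{lem}\label{pont}
The converse part of Theorem \ref{T2} holds.
\end{lem}

\begin{proof}
For a Pontryagin polynomial $\pp$, work on $Z_2$ with $Q=\det(\cdot/2\pi)\,\pp$. This polynomial has degree $m+n>m$. By Lemma \ref{bott}(a), the form
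\[
\beta_\pp=\pp(\widehat R)\wedge\Pi(s)+T_Q
\]
is closed in families. So on a closed manifold $\int_{Z_2}\beta_\pp$ is independent of $F$. For Riemannian $F$ it equals $\pp[M]$. Integration over $\Delta^1$ gives the required two-point invariant.

A $k$-point invariant gives a $(k+1)$-point invariant with the same integral: multiply it by the normalized volume form, in the variable $y_{k+1}$, of the round sphere of the inner product $g_1$. Together with Theorem \ref{T1}, this realizes every allowed pair $(\kappa,\pp)$.
\end{proof}

\section{Variations at a Riemannian metric}

\subsection{Formal local forms}
Let $\PP M=SM/\pm1$. Its fibre $\R P^{m-1}$ is oriented and has the real cohomology of $S^{m-1}$. For a finite set $I$, let $\PP^IM$ be the fibre product of copies of $\PP M$ indexed by $I$, with $\PP^\emptyset M=M$.

A \emph{variation} is a smooth even function $u$ on $TM\setminus0$ that is homogeneous of degree two. Symmetric tensors are variations. If $g$ is a Riemannian metric and $u$ is small, then $(g+u)^{1/2}$ is a reversible Finsler metric. Dividing by $g(y,y)$ identifies variations with functions on $\PP M$.

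Let $\cC_I^{j,q}$ be the space of formal series $\omega=\sum_{\br}\omega^{\br}$, indexed by $\br=(r_a)\in\mathbb N^I$. Each term $\omega^\br$ is a natural $j$-form on $\PP^IM$ whose value at $(x,(y_a))$ is
\begin{itemize}
\item smooth in the $y_a$ and in a finite jet of a Riemannian metric $g$ at $x$;
\item alternating and multilinear in finite jets at $x$ of symmetric tensors $h_1,\ldots,h_q$;
\item homogeneous polynomial of degree $r_a$ in a finite jet of a variation $u_a$ at $(x,y_a)$, for each $a\in I$.
\end{itemize}
We call $\br$ the \emph{multidegree}.

Let $d$ be the exterior derivative on $\PP^IM$; it preserves the multidegree. Let $\delta$ be the exterior derivative in $g$ \emph{with all the sums $g+u_a$ held fixed}. Thus $\delta$ differentiates along the commuting vector fields $(\dot g,\dot u_a)=(h,-h)$. Each term of $\delta\omega$ involves only finitely many terms of $\omega$. With the usual signs $d$ and $\delta$ anticommute, and we put $D=d+\delta$.

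The terms with $\br=0$ form a subcomplex $\cB_I$, namely the natural forms on $\cR\times_M\PP^IM$. In particular $\cB_\emptyset=\cB$. A series with no term of multidegree zero is called \emph{reduced}. For $I'\subset I$ we regard $\cC_{I'}$ as a subcomplex of $\cC_I$ by pull-back. Terms with $r_a=0$ can be integrated over $y_a$.

Chern's form is even, so it gives $\Pi_a\in\cB_a^{m-1}$ with
\begin{equation}\label{Pia}
D\Pi_a=-e,\qquad\int_{y_a}\Pi_a=\tfrac12 .
\end{equation}

From now on $M$ is a fixed closed oriented $m$-manifold. Every finite jet of a Riemannian metric occurs on $M$. The next lemma is a version of the algebraic Poincar\'e lemma (cf. \cite{An2}) for variations that live on different factors.

\begin{lem}\label{koszul}
Let $I\neq\emptyset$, and let $\omega\in\cC_I^{j,q}$ have multidegree $\br$ with all $r_a\geq1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $j<\dim\PP^IM$ and $d\omega=0$;
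\item[(b)] $j=\dim\PP^IM$, $q=0$, and $\int_{\PP^IM}\omega=0$ for every $g$ on $M$ and all $u_a$ with pairwise disjoint supports in $\PP M$.
\end{enumerate}
Then $\omega=d\eta$ for some $\eta\in\cC_I^{j-1,q}$ of multidegree $\br$. The same holds for the analogous forms on $M$ itself, with a single argument $u$ that is a symmetric tensor.
\end{lem}

\begin{proof}
Polarize $\omega$ to a multilinear differential operator in functions $v_{a,i}$ on $\PP M$, where $1\le i\le r_a$. It suffices to find a multilinear primitive, since we can restrict it to $v_{a,i}=u_a$. We use induction on the total order $l$ of $\omega$ in the $v_{a,i}$, treating $g$ and the $h_i$ as coefficients.

At a point of $N=\PP^IM$, the principal symbol $\sigma$ is a polynomial of degree $l$, with values in $\Lambda^jT^*N$, on the space
\[
X=\bigoplus_{a\in I}\big(T^*_{(x,y_a)}\PP M\big)^{\oplus r_a}.
\]
Let $\Sigma:X\to T^*N$ be the sum of the pull-backs. On symbols, $d$ acts up to sign as $\Sigma\wedge$. Since all $r_a\geq1$, the map $\Sigma$ is surjective. Its components are therefore independent linear forms on $X$. Hence the Koszul complex $({\rm Pol}(X)\otimes\Lambda^*T^*N,\Sigma\wedge)$ is exact below the top degree. In the top degree, its image consists of the polynomials that vanish on $\ker\Sigma$.

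In case (a) we have $\Sigma\wedge\sigma=0$. In case (b) we claim that $\sigma$ vanishes on $\ker\Sigma$. Take a point where the $y_a$ are distinct, and take $\zeta=(\zeta_{a,i})\in\ker\Sigma$. In local product coordinates, regard $\zeta_{a,i}$ as a linear function of $(x,y_a)$. These functions sum to zero on $N$. Insert
\[
v_{a,i}=\rho_a\exp(\sqrt{-1}\,t\,\zeta_{a,i}),
\]
where the $\rho_a\geq0$ are cutoffs with small disjoint supports. The exponentials cancel, so the integral of $\omega$ is a polynomial in $t$. This polynomial is zero, and its coefficient of $t^l$ gives $\int\prod_a\rho_a^{r_a}\,\sigma(\zeta)=0$. Shrinking the supports shows that $\sigma(\zeta)=0$ at the chosen point. Such points are dense and $\ker\Sigma$ is a vector bundle, so the claim follows by continuity.

In both cases $\sigma=\Sigma\wedge\tau$, where $\tau$ has degree $l-1$; in particular $\sigma=0$ if $l=0$ or $j=0$. Choose the $\tau$ of least norm for the Sasaki metrics of $g$. It is natural and linear in $\sigma$, and it is smooth because the Koszul maps have constant rank. Covariant derivatives of the Sasaki metric on $\PP M$ turn $\tau$ into a natural operator $\eta$ with this symbol. For the appropriate sign, $\omega\mp d\eta$ has order less than $l$, and it still satisfies (a) or (b). This completes the induction.

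The proof on $M$ is the same. One uses the Levi-Civita connection, and multiplies the test functions by constant tensors.
\end{proof}

When we permute factors of $\PP^kM=\PP^{\{1,\ldots,k\}}M$, or push forward along coverings, we regard top-degree forms as densities.

\begin{lem}\label{polar}
For $1\leq k\leq K$, let $\mu_k$ be a top-degree form in $\cC_{\{1,\ldots,k\}}$ with $q=0$. Assume that $\mu_k$ is symmetric under permutations of the factors and is a finite sum of terms with all $r_a\geq1$. Suppose that
\[
\sum_{k=1}^K\int_{\PP^kM}\mu_k(u,\ldots,u)=0
\]
for all $g$ and $u$ on $M$. Then every term $\mu_k^\br$ has integral zero for all $g,u_1,\ldots,u_k$.
\end{lem}

\begin{proof}
Put $u=\sum_{a=1}^K\epsilon_av_a$, where the $v_a$ have pairwise disjoint supports. At any point of $\PP M$, at most one $v_a$ has a nonzero jet. So the monomials that contain every $\epsilon_a$ come only from $\mu_K$, and their sum is
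\[
K!\int\mu_K(\epsilon_1v_1,\ldots,\epsilon_Kv_K).
\]
Each $\mu_K^\br$ therefore satisfies Lemma \ref{koszul}(b). It is thus exact, and has integral zero for all arguments. Drop $\mu_K$ from the sum and repeat.
\end{proof}

\subsection{The complex for two directions}
Define a bicomplex $\cJ$ by $\cJ^{j,q}=\cC_1^{j,q}\oplus\cC_2^{j,q}\oplus\cC_{12}^{j-1,q}$, with
\begin{align*}
d(\omega_1,\omega_2,\omega_{12})&=(d\omega_1,\ d\omega_2,\ \omega_1-\omega_2-d\omega_{12}),\\
\delta(\omega_1,\omega_2,\omega_{12})&=(\delta\omega_1,\ \delta\omega_2,\ -\delta\omega_{12}).
\end{align*}
Its top value of $j$ is $3m-1$, which is the dimension of $Z_2$.

\begin{lem}\label{join}
Let $\omega\in\cJ^{j,q}$ be reduced and $d$-closed. Suppose that $j<3m-1$, or else that $j=3m-1$, $q=0$ and every term of $\omega_{12}$ has integral zero for all $g,u_1,u_2$ on $M$. Then $\omega$ is $d$ of a reduced element.
\end{lem}

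\begin{proof}
We treat each multidegree $(r_1,r_2)$ separately. If $r_1,r_2\geq1$, then $\omega_1=\omega_2=0$, and Lemma \ref{koszul} applies to $\omega_{12}$. By symmetry, the remaining case is $r_1\geq1$, $r_2=0$. Then $\omega_2=0$ and $d\omega_{12}=\omega_1$.

The form $\int_{y_2}\omega_{12}\in\cC_1$ is closed and has degree $j-m\leq2m-1$. If equality holds, its integral is zero. By Lemma \ref{koszul} it equals $d\eta$ for some $\eta$. Let $\Pi^0$ be the component of $2\Pi_2$ with $q=0$. Subtracting $d(\eta\wedge\Pi^0)$ from $\omega_{12}$ changes $\omega$ by an exact element. So we may assume that $\int_{y_2}\omega_{12}=0$.

Use the Levi-Civita connection of $g$ to decompose forms by their degree along the $y_2$-fibre. Let $\xi$ be the component of $\omega_{12}$ of highest such degree, say $i$. Since $d\omega_{12}=\omega_1$ is a pull-back, $\xi$ is closed along the fibres.

Suppose $i\geq1$. Then $\xi$ is exact along the fibres. For $i<m-1$ this holds because $H^i(\R P^{m-1};\R)=0$. For $i=m-1$ it holds because the fibre integral vanishes. Hodge theory for the round metric on the fibre gives a natural fibrewise primitive $\xi'$. It lies in $\cC_{12}$: since $r_2=0$, the Green operator acts only on the smooth dependence of the coefficients on $y_2$. Subtracting $d\xi'$ from $\omega_{12}$ lowers $i$.

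We eventually reach $i=0$, where a form that is closed along the fibres is a pull-back. Thus $\omega_{12}=\tau_1-d\tau_{12}$ with $\tau_1\in\cC_1$. Then $\omega_1=d\tau_1$, and $\omega=d(\tau_1,0,\tau_{12})$.
\end{proof}

\subsection{Descent}
In the next lemma, $\mathcal K$ is one of three bicomplexes: $\cC_1$, or $\cJ$, or the analogous bicomplex on $M$ with a single symmetric tensor $u$. Let $j_0$ be its top value of $j$, which is $2m-1$, $3m-1$ or $m$ respectively.

\begin{lem}\label{descent}
Let $\Lambda\in\mathcal K^{j_0,0}$ satisfy $\delta\Lambda=0$, and suppose that its reduced part is $d$-exact. Then there is a $D$-cocycle $\alpha$, of total degree $j_0$ and multidegree zero, whose component with $q=0$ is $\Lambda^{0}$.
\end{lem}

\begin{proof}
The element $\Lambda$ is a $D$-cocycle. Write its reduced part as $d\eta$ with $\eta$ reduced, and replace $\Lambda$ by $\Lambda-D\eta$. The component with $q=0$ is now $\Lambda^0$.

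Suppose inductively that we have a cocycle whose components $\Lambda_0,\ldots,\Lambda_{q-1}$ have multidegree zero, where $\Lambda_i\in\mathcal K^{j_0-i,i}$ and $q\geq1$. Then $d\Lambda_q=-\delta\Lambda_{q-1}$ has multidegree zero. So the reduced part of $\Lambda_q$ is $d$-closed. Its form degree is less than $j_0$. By Lemma \ref{koszul}(a) or Lemma \ref{join}, it equals $d\eta'$ with $\eta'$ reduced. Subtracting $D\eta'$ removes it and leaves $\Lambda_0,\ldots,\Lambda_{q-1}$ unchanged. The process ends at $q=j_0$, where the form degree is zero and the reduced part vanishes.
\end{proof}

\section{Optimality of the formula}

We first attach a formal series to a $k$-point invariant $\lambda$, for $k=1,2$. In a chart, insert the jet of $(g+u_a)^{1/2}$ into the $a$-th slot of the coefficient function of $\lambda$, and take the Taylor series in the $u_a$.

This series is independent of the chart. For $k=1$ that is clear. For $k=2$ and $y_1\neq\pm y_2$, cutoff functions realize both jets, for small $u_a$, by a single reversible metric. So the Taylor coefficients are chart independent at such points, and everywhere by continuity.

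Since the variations are even, we can push the series forward from $S^kM$ to $\PP^kM$. If $k=2$, we also symmetrize it. We obtain a top-degree element $\widetilde\lambda$ of $\cC_1$ or $\cC_{12}$ with $q=0$. In a chart it is the expansion of a function of the sums $g+u_a$ alone, so
\begin{equation}\label{delta}
\delta\widetilde\lambda=0 .
\end{equation}
The series $\int\widetilde\lambda(u,\ldots,u)$ is the Taylor series of $u\mapsto\int\lambda((g+u)^{1/2})$.

\begin{proof}[Proof of Theorem \ref{T2}]
The converse part is Lemma \ref{pont}. For the direct part, put
\[
L(g)=\int_{S^kM/M}\lambda(g).
\]
This is a natural $m$-form in the Riemannian metric $g$. We will find a closed $\Omega\in\cB^m$ whose component with $q=0$ is $L$. By Lemma \ref{GF}, $\Omega=\kappa e+\pp+D\eta$ for some natural $\eta$. Taking the component with $q=0$ and integrating over $M'$ then gives \eqref{class}. By the same lemma, it remains to arrange that $e\wedge\Omega$ is exact if $k=1$, and that $e^2\wedge\Omega$ is exact if $k=2$.

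\smallskip
\emph{The case $k\geq3$.} Expand $L(g+u)$ in a symmetric tensor $u$. The terms of positive degree have integral zero on $M$, so they are exact by Lemma \ref{koszul}. Lemma \ref{descent} on $M$ gives $\Omega$. This case is essentially Gilkey's theorem.

\smallskip
\emph{The case $k=1$.} Each $\widetilde\lambda^r$ with $r\geq1$ has integral zero, so it is exact by Lemma \ref{koszul}. By \eqref{delta} and Lemma \ref{descent}, there is a closed $\alpha\in\cB_1^{2m-1}$ that extends $\widetilde\lambda^0$. Put $\Omega=\int_{y_1}\alpha$. By \eqref{Pia},
\begin{equation}\label{gysin}
e\wedge\int_{y_1}\alpha=-D\int_{y_1}\Pi_1\wedge\alpha ,
\end{equation}
so $e\wedge\Omega$ is exact in $\cB$.

\smallskip
\emph{The case $k=2$.} For each $r\geq1$, apply Lemma \ref{polar} to
\[
\mu_1=2\int_{y_2}\widetilde\lambda^{(r,0)},\qquad \mu_2=\sum_{0<i<r}\widetilde\lambda^{(i,r-i)} .
\]
It shows that every $\widetilde\lambda^\br$ with $\br\neq0$ has integral zero for all $g,u_1,u_2$. By Lemma \ref{join}, the reduced part of $(0,0,\widetilde\lambda)\in\cJ^{3m-1,0}$ is exact. Lemma \ref{descent} now gives $\alpha_a\in\cB_a^{3m-1}$ and $\alpha_{12}\in\cB_{12}^{3m-2}$ with
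\[
D\alpha_1=0,\qquad D\alpha_2=0,\qquad D\alpha_{12}=\alpha_1-\alpha_2 ,
\]
such that $\alpha_{12}$ extends $\widetilde\lambda^0$.

Put $\Omega=\int_{y_1,y_2}\alpha_{12}$. Each $\alpha_a$ is pulled back from one factor, so its integral over both factors vanishes. Hence $\Omega$ is closed. Write $\equiv$ for equality modulo $D\cB$. By \eqref{Pia},
\[
e\wedge\Omega=-\int_{y_1,y_2}D\Pi_2\wedge\alpha_{12}\equiv-\int_{y_1,y_2}\Pi_2\wedge(\alpha_1-\alpha_2)=\pm\frac12\int_{y_1}\alpha_1 .
\]
In the last step the term $\Pi_2\wedge\alpha_2$ drops out, because it does not involve $y_1$. Since $\alpha_1$ is closed, \eqref{gysin} holds for $\alpha_1$. Therefore $e^2\wedge\Omega\equiv0$.
\end{proof}

\begin{remark}\label{taylor}
For $k=1,2$ the proof uses only that the Taylor coefficients of positive degree of $u\mapsto\int\lambda((g+u)^{1/2})$ vanish at each Riemannian $g$ on $M$. So the obstruction is already present for metrics arbitrarily close to Riemannian ones.
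\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V_0={\rm Vol}(S^{m-1})$. The indicatrix volume of $(g+u)^{1/2}$ has a Taylor series $V_0+\sum_{r\geq1}w_r(u)$. Here $w_r(u)(x)$ is the integral over $\PP_xM$ of a natural polynomial of degree $r$ in the jet of $u|_{T_xM}$.

The linear term $w_1$ is invariant under rotations, so it is a multiple of the mean of $u/g$. It vanishes at $u=g$, because $V$ is unchanged by scaling the metric. Thus $w_1=0$.

Expand
\[
\lambda\big((g+u)^{1/2},V_0+w\big)\sim\sum_{r,i}\lambda^{r,i}(u,w),
\]
where $\lambda^{r,i}$ has degree $r$ in $u$ and degree $i$ in $w$. Push this series forward to $\PP M$ and substitute $w=\sum w_r(u)$. Derivatives of $w_r(u)$ can be taken under the fibre integral, by using the Levi-Civita horizontal lift. So each factor of $w$ contributes one more direction, of degree at least two in $u$. In the terms $\lambda^{0,i}$ we integrate out the original direction.

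In each positive total degree this gives, after symmetrization, a finite sum as in Lemma \ref{polar}. The part with one direction, and the part with two directions and multidegree $(1,r)$, yield
\begin{align}
\int\lambda^{r,0}(u)+\int\lambda^{0,1}(w_r(u))&=0\qquad(r\geq1),\label{V1}\\
\int\lambda^{1,1}(u_1,w_r(u_2))&=0\qquad(r\geq2).\label{V2}
\end{align}

We claim that the second integral in \eqref{V1} vanishes. This is clear if all $w_r$ are zero. Otherwise fix $r$ with $w_r\neq0$. Each point of $M$ has a neighbourhood on which some $w_r(u)$ is nowhere zero, and $w_r(fu)=f^rw_r(u)$ for $f\in C^\infty(M)$. By polarization in $f$ and a partition of unity, the functions $w_r(u)$ span $C^\infty(M)$. So \eqref{V2} gives $\int\lambda^{1,1}(u_1,w)=0$ for all $u_1$ and $w$.

Integration by parts gives $\int\lambda^{0,1}(w)=\int_Mw\,A(g)$ for a natural $m$-form $A(g)$. The derivative of this expression in $g$, in the direction $h$, is $\int\lambda^{1,1}(h,w)=0$. Hence $A(g)$ is independent of $g$. By naturality it is then invariant under all orientation-preserving diffeomorphisms of $M$, so it is zero. This proves the claim.

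Now \eqref{V1} says that the one-point invariant $\lambda(\cdot,V_0)$ satisfies the condition of Remark \ref{taylor}. Theorem \ref{T2}(i) gives $\int_{SM}\lambda(g,V_0)=0$ for Riemannian $g$. As $V=V_0$ for such a metric, the constant value of the integral is zero.
\end{proof}

\begin{remark}\label{remV}
Feng and Li show that $\varpi$ in \eqref{FL} may be replaced by $\varpi-\pi^*\vartheta$, for any connection $\vartheta$ on $TM$. Take
\[
\vartheta=V^{-1}\int_{S_xM}\varpi(y')\,d{\rm vol}(y').
\]
The last term of \eqref{FL} then becomes the integral over $S^2M$ of $V^{-1}$ times a two-point invariant, built from $P(y)$ and the tensor $\varpi(y)-\varpi(y')$. So the least number of directions in a tensorial Gauss-Bonnet-Chern formula is two if $V$ may be used, and three if it may not.

These lower bounds concern integrands that are smooth, as in our definition. We make no claim about kernels that are singular where two directions meet, or about arbitrary nonlinear averages over the indicatrix.
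\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} I. M. Anderson, \emph{Natural variational principles on Riemannian manifolds}, Ann. of Math. 120 (1984), 329--370.

\bibitem{An2} I. M. Anderson, \emph{Introduction to the variational bicomplex}, in: Mathematical Aspects of Classical Field Theory, Contemp. Math. 132, Amer. Math. Soc., 1992.

\bibitem{AP} I. M. Anderson and J. Pohjanpelto, \emph{On the cohomology of invariant variational bicomplexes}, Acta Appl. Math. 41 (1995), 3--19.

\bibitem{BC} D. Bao and S. S. Chern, \emph{A note on the Gauss-Bonnet theorem for Finsler spaces}, Ann. of Math. 143 (1996), 233--252.

\bibitem{BCS} D. Bao, S. S. Chern and Z. Shen, \emph{An Introduction to Riemann-Finsler Geometry}, Grad. Texts in Math. 200, Springer, 2000.

\bibitem{Bott} R. Bott, \emph{Lectures on characteristic classes and foliations}, Lecture Notes in Math. 279, Springer, 1972, 1--94.

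\bibitem{BH} R. Bott and A. Haefliger, \emph{On characteristic classes of $\Gamma$-foliations}, Bull. Amer. Math. Soc. 78 (1972), 1039--1044.

\bibitem{Chern1} S. S. Chern, \emph{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. 45 (1944), 747--752.

\bibitem{Chern2} S. S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. 46 (1945), 674--684.

\bibitem{FL} H. Feng and M. Li, \emph{Superconnections and an intrinsic Gauss-Bonnet-Chern formula for Finsler manifolds}, Sci. China Math. 66 (2023), 1903--1932; arXiv:1607.06611.

\bibitem{FP} R. Ferreiro P\'erez, \emph{Local anomalies, local equivariant cohomology and the variational bicomplex}, arXiv:math-ph/0607005.

\bibitem{GF} I. M. Gelfand and D. B. Fuks, \emph{Cohomology of the Lie algebra of formal vector fields}, Math. USSR-Izv. 4 (1970), 327--342.

\bibitem{G1} P. Gilkey, \emph{Local invariants of an embedded Riemannian manifold}, Ann. of Math. 102 (1975), 187--203.

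\bibitem{G2} P. Gilkey, \emph{Smooth invariants of a Riemannian manifold}, Adv. Math. 28 (1978), 1--10.

\bibitem{Hae} A. Haefliger, \emph{Sur les classes caract\'eristiques des feuilletages}, S\'eminaire Bourbaki 1971/72, Exp. 412, Lecture Notes in Math. 317, Springer, 1973.

\bibitem{ISS} J. Itoh, S. V. Sabau and H. Shimada, \emph{A Gauss-Bonnet-type formula on Riemann-Finsler surfaces with nonconstant indicatrix volume}, Kyoto J. Math. 50 (2010); arXiv:1305.2695.

\bibitem{La} B. Lackey, \emph{On the Gauss-Bonnet formula in Riemann-Finsler geometry}, Bull. London Math. Soc. 34 (2002), 329--340.

\bibitem{Lich} A. Lichnerowicz, \emph{Quelques th\'eor\`emes de g\'eom\'etrie diff\'erentielle globale}, Comment. Math. Helv. 22 (1949), 271--301.

\bibitem{NN} A. Navarro and J. Navarro, \emph{On the uniqueness of the Gauss-Bonnet-Chern formula (after Gilkey-Park-Sekigawa)}, arXiv:1510.05119.

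\bibitem{Shen} Z. Shen, \emph{Some formulas of Gauss-Bonnet-Chern type in Riemann-Finsler geometry}, J. Reine Angew. Math. 475 (1996), 149--165.

\bibitem{Zhao} W. Zhao, \emph{A Gauss-Bonnet-Chern theorem for Finsler vector bundles}, arXiv:1405.7772.

\end{thebibliography}
\end{document}
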